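\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\vv}{\overrightarrow{v}}

\begin{document}

\title[A trace proof for the solvable radical]
{A trace proof of the Engel-like characterization
of the solvable radical of a Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bandman, Borovoi, Grunewald, Kunyavski\u\i\ and Plotkin
says that an element $y$ of a finite dimensional Lie algebra of
characteristic zero lies in the solvable radical exactly when every
$x$ is annihilated by a power of $\ad [x,y]$. We give a short proof
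by computing traces. It uses only Lie's theorem and Cartan's
criterion, and needs neither root systems nor algebraic groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This note concerns the problem of recognizing the solvable radical of
a Lie algebra by means of words in two variables. The model is Baer's
theorem \cite{Ba}, by which the Engel words detect the nilpotent
radical of a finite group. Bandman, Borovoi, Grunewald,
Kunyavski\u\i\ and Plotkin introduced the Lie words
$$
v_1(x,y)=x,\qquad v_{n+1}(x,y)=[v_n(x,y),[x,y]]
$$
and proved the following analog \cite[Thm.~3.7]{BBGKP}.

\begin{theorem}\label{th:main}
Suppose that $k$ is any field of characteristic zero, $L$ is a finite
dimensional Lie $k$-algebra, and $R$ is its solvable radical. An
element $y\in L$ belongs to $R$ if and only if for each $x\in L$
there is $n$ with $v_n(x,y)=0$.
\end{theorem}

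The substance of the theorem is the ``if'' part. In \cite{BBGKP} it
is first proved for a simple algebra over an algebraically closed
field. One takes the root decomposition, moves $y$ into general
position using the irreducibility of $L$ under its connected
algebraic group of automorphisms, and lets $x$ be a highest root
vector. A separate argument treats arbitrary fields. It combines a
bound on $n$ uniform in $x$, the persistence of polynomial identities
under field extension, and base change for the radical. We are not
aware of another proof in the literature. The theorem is quoted in
\cite{GKPS}, where it yields one of three proofs of a related,
Thompson-like description of $R$; the other two rely on ``one and a
half generation'' of simple Lie algebras and on parabolic subalgebras.

Our aim is to dispense with all this structure theory. The main
observation concerns a \emph{single} pair $x,y$: if a power of
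$\ad[x,y]$ kills the one vector $x$, then $\ad[x,y]$ is nilpotent on
the whole of $L$. The condition of the theorem thus makes $[y,L]$
totally isotropic for the Killing form, and in a semisimple algebra
a few lines of computation then give $y=0$. No special element $x$
has to be constructed, and the condition ``for each $x$'' is never
carried over to a larger field.

The tools are old. The observation just mentioned is a variant of
Jacobson's lemma \cite{J1}, according to which a commutator $[X,Y]$
of matrices in characteristic zero is nilpotent if it commutes with
$X$. We prove it by taking the trace of a commutator on generalized
eigenspaces, as in the classical proof of Cartan's criterion
\cite[Ch.~III]{J2}. The final step is the well-known fact that a
``sandwich'', i.e.\ an element $y$ with $(\ad y)^2=0$, lies in the
kernel of the Killing form; the identity behind it is familiar from
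Kostrikin's work, see \cite{Ko}. Both steps are proved in full below.

Section \ref{sec:def} fixes notation and states the two textbook
theorems we use. Section \ref{sec:proof} contains the proof, followed
by a corollary and a remark on positive characteristic.

\section{Definitions and classical facts}\label{sec:def}

Throughout, $L$ is a finite dimensional Lie algebra over a field $k$
with algebraic closure $\bar k$. Except in Remark \ref{rem:p}, the
characteristic of $k$ is zero. The solvable radical $R$ is the
largest solvable ideal of $L$. The quotient $L/R$ is semisimple,
i.e.\ its solvable radical is zero. Our terminology is that of
\cite{BBGKP}.

\begin{defn}
An element $y\in L$ is {\bf $\vv$-Engel} if for each $x\in L$ we have
$v_n(x,y)=0$ for some $n=n(x,y)$.
\end{defn}

For $x,y\in L$ we always write
$$
X=\ad x,\qquad Y=\ad y,\qquad H=\ad[x,y]=XY-YX,
$$
where $(\ad x)z=[x,z]$. In this notation
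\begin{equation}\label{eq:v}
v_{n+1}(x,y)=(-H)^n x .
\end{equation}
The Killing form of $L$ is $\kappa(x,y)=\tr(XY)$. Since
$\tr(AB)=\tr(BA)$, it is symmetric and satisfies
$\kappa(Yx,z)=-\kappa(x,Yz)$ for all $x,y,z\in L$.

\begin{theorem}[Lie, see {\cite[Ch.~II]{J2}}]\label{th:lie}
A finite dimensional representation of a solvable Lie algebra over an
algebraically closed field of characteristic zero is given, in a
suitable basis, by upper triangular matrices.
\end{theorem}

\begin{theorem}[Cartan, see {\cite[Ch.~I, \S6, Thm.~1]{Bou}}]
\label{th:cartan}
The Killing form of a finite dimensional semisimple Lie algebra over
any field of characteristic zero is nondegenerate.
\end{theorem}

\section{Characterization of the radical}\label{sec:proof}

We begin with the statement about a single pair of elements.

\begin{lemma}\label{lem:pair}
Let $x,y\in L$. If $v_n(x,y)=0$ for some $n$, then $H=\ad[x,y]$ is
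nilpotent.
\end{lemma}

\begin{proof}
As $x$ and $y$ are fixed, extending scalars affects neither the
hypothesis nor the conclusion, so we may take $k=\bar k$. Let
$L=\bigoplus_\lambda L_\lambda$ be the decomposition into generalized
eigenspaces of $H$. By \eqref{eq:v}, $x\in L_0$. Since $H$ is a
derivation,
$$
(H-\lambda)^m[x,z]=\sum_{i=0}^m\binom{m}{i}
\bigl[H^ix,\,(H-\lambda)^{m-i}z\bigr],
$$
and for $z\in L_\lambda$ and large $m$ every summand vanishes. Hence
$XL_\lambda\subseteq L_\lambda$ for all $\lambda$.

Write $X$, $Y$, $H$ as block matrices with respect to this
decomposition, and let $X_\lambda$, $Y_\lambda$, $H_\lambda$ be their
diagonal blocks. We have just shown that $X$ is block diagonal. So,
whatever the other blocks of $Y$ are, $H=XY-YX$ gives
$H_\lambda=X_\lambda Y_\lambda-Y_\lambda X_\lambda$. Therefore
\begin{equation}\label{eq:trace}
\lambda\dim L_\lambda=\tr H_\lambda=0 .
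\end{equation}
As $k$ has characteristic zero, $H$ has no nonzero eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose first that $y\in R$, and let $x\in L$. The subspace $S=kx+R$
satisfies $[S,S]\subseteq R$, so it is a solvable subalgebra. By
Theorem \ref{th:lie}, applied to the action of $S\otimes\bar k$ on
$L\otimes\bar k$, the operators $X$ and $Y$ are upper triangular in a
common basis. Their commutator $H$ is then nilpotent, and
$v_n(x,y)=0$ for large $n$ by \eqref{eq:v}.

Conversely, suppose that $y$ is $\vv$-Engel. Its image in $L/R$ is
also $\vv$-Engel, so we may assume that $L$ is semisimple and must
show that $y=0$. By Theorem \ref{th:cartan}, $\kappa$ is
nondegenerate. By Lemma \ref{lem:pair},
\begin{equation}\label{eq:iso}
\kappa(Yx,Yx)=\tr\bigl((\ad[x,y])^2\bigr)=0
\qquad\text{for all }x\in L .
\end{equation}
Replacing $x$ by $x+z$, we get
$0=\kappa(Yx,Yz)=-\kappa(x,Y^2z)$ for all $x,z\in L$. Thus $Y^2=0$.
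Consequently, for every $x\in L$,
$$
0=\ad\,[y,[y,x]]=Y^2X-2YXY+XY^2=-2YXY .
$$
Hence $(XY)^2=0$, and $\kappa(x,y)=\tr(XY)=0$. Since $x$ is
arbitrary, $y=0$.
\end{proof}

The uniform bound on $n$, which is a step of the proof in
\cite{BBGKP}, now comes as a by-product. So does the solvability
criterion \cite[Thm.~3.4]{BBGKP}.

\begin{corollary}
Put $d=\dim L$. For $y\in L$ the following are equivalent:

{\rm (i)} $y\in R$;

{\rm (ii)} $\ad[x,y]$ is nilpotent for every $x\in L$;

{\rm (iii)} $v_{d+1}(x,y)=0$ for every $x\in L$.

\noindent Moreover, $L$ is solvable exactly when it satisfies one of
the identities $v_n\equiv 0$.
\end{corollary}

\begin{proof}
The first paragraph of the preceding proof shows that (i) implies
(ii). A nilpotent operator $H$ on $L$ satisfies $H^d=0$, so (ii)
implies (iii) by \eqref{eq:v}. By Theorem \ref{th:main}, (iii)
implies (i). Finally, $L=R$ gives $v_{d+1}\equiv0$ by (iii), and any
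identity $v_n\equiv0$ gives $L=R$ by Theorem \ref{th:main}.
\end{proof}

\begin{remark}\label{rem:p}
Theorem \ref{th:main} is false in positive characteristic
\cite[Example~3.10]{BBGKP}. Nevertheless, our argument shows that
over any field of characteristic different from $2$, finite fields
included, a Lie algebra with nondegenerate Killing form has no
nonzero $\vv$-Engel elements. Indeed, \eqref{eq:trace} holds in
$\bar k$ in every characteristic, and it gives
$$
\tr(H^2)=\sum_\lambda\lambda\cdot(\lambda\dim L_\lambda)=0 .
$$
This is \eqref{eq:iso}, and from that point on we used only the
nondegeneracy of $\kappa$ and division by $2$.
\end{remark}

\end{document}
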